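\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathtools,stmaryrd,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Bif}{\mathcal{B}\mathrm{if}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ld}[1]{\mathbin{\backslash_{#1}}}
\newcommand{\rd}[1]{\mathbin{/_{#1}}}
\newcommand{\To}[1]{\Longrightarrow_{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bLR}{\mathbb{LR}}
\newcommand{\HL}{H^{\mathsf L}}
\newcommand{\HR}{H^{\mathsf R}}
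\newcommand{\sq}{\mathsf{seq}}
\newcommand{\prl}{\mathsf{par}}
\newcommand{\gra}{\mathsf{gra}}
\newcommand{\NF}{\mathsf{NF}}

\begin{document}

\title{Free bifibrations by softness and cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two central theorems of Clarke, Scherer, and Zeilberger on the free bifibration on a functor $p:\D\to\C$.
The first says that cut-free derivations modulo permutations present the free bifibration.
The second says that, when $\C$ is factorization preordered, every arrow has exactly one maximally multifocused derivation.
For the first, we let derivations act on one another as operators, so that cut is well defined by construction.
For the second, we observe that a homset from a pullback to a pushforward is a pushout of smaller homsets, and that the condition on $\C$ makes it a pushout of injections.
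Canonicity then follows by induction on formulas, with no intermediate calculi and no critical pairs.
Both proofs cover $(\PP,\NN)$-fibrations.
\end{abstract}

\maketitle

\section*{Introduction}

In a \emph{bifibration} $q:\E\to\C$, objects can be transported both forwards and backwards along arrows of the base.
We write composition in diagrammatic order.
An arrow $f_S:S\to f^+S$ over $f$ is \emph{$+$-cartesian} if, for all $g$ and $T$, precomposing with it is a bijection from the arrows $f^+S\to T$ over $g$ to the arrows $S\to T$ over $fg$.
The dual notion is a \emph{$-$-cartesian} arrow $\bar k_T:k^-T\to T$ over $k$.
Given two sets $\PP,\NN$ of arrows of $\C$, a \emph{$(\PP,\NN)$-fibration} is a functor $q$ with a choice of $f_S$ for all $f\in\PP$ and of $\bar k_T$ for all $k\in\NN$.
Its morphisms are the functors over $\C$ that preserve these choices.
Bifibrations are the case where $\PP$ and $\NN$ contain all arrows.

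Clarke, Scherer, and Zeilberger~\cite{CSZ} construct the free such structure on a functor $p:\D\to\C$, following work of Lamarche~\cite{Lam} and of Dawson, Par\'e, and Pronk~\cite{DPPa,DPPb}.
Their paper rests on two theorems.
\emph{Freeness} \cite[\S1.7]{CSZ} says that the derivations of a cut-free sequent calculus, modulo permutations of rules, form the free bifibration $\Bif(p)$.
\emph{Canonicity} \cite[\S\S3.5--3.6, \S4]{CSZ}, the main and harder result, says that over a factorization preordered base every multifocused derivation has a unique normal form, and that normal forms correspond bijectively to arrows of $\Bif(p)$.

The original proof of canonicity passes from arbitrary derivations to strictly alternating, weakly focused, strongly focused, and multifocused ones.
It tracks the equivalence relation through each translation, using cut along the way.
It then proves local confluence of a rewriting system by enumerating critical pairs.

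We replace all of this by two facts about the original calculus.
First, the homset from $f^-S$ to $k^+T$ is a pushout of smaller homsets (Lemma~\ref{lem:soft}).
Second, over a factorization preordered base the non-invertible rules are injective on equivalence classes (Proposition~\ref{prop:cancel}).
The homset is therefore a union of two subsets with a known intersection.
An arrow lies in the first only, in the second only, or in both, and accordingly its normal form focuses on the left, on the right, or on both sides.

For freeness, the original proof defines cut by a nondeterministic recursion.
It checks that the choices agree, and proves by separate inductions that cut respects permutations, is unital, is associative, and is preserved by interpretations.
We obtain cut by interpreting the calculus in one particular model, after which two short inductions suffice.

\subsection*{Outline of the paper}
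Section~\ref{sec:calculus} recalls the calculus and proves an inversion lemma.
Section~\ref{sec:free} proves freeness (Theorem~\ref{thm:free}), and Section~\ref{sec:normal} proves canonicity (Theorem~\ref{thm:canon}).
These two proofs are independent of each other.
We take our definitions from~\cite{CSZ} but use none of its results.
Throughout, $p:\D\to\C$ is a functor between small categories, and $\PP,\NN$ are arbitrary sets of arrows of $\C$.

\section{Sequent calculus}\label{sec:calculus}

\subsection{Formulas, derivations, and permutations}

Each \emph{formula} lies over an object of $\C$.
An object $X$ of $\D$ is an \emph{atomic} formula over $pX$.
If $S$ lies over $A$ and $f:A\to B$ is in $\PP$, then $f^+S$ is a \emph{push} formula over $B$.
If $T$ lies over $B$ and $k:A\to B$ is in $\NN$, then $k^-T$ is a \emph{pull} formula over $A$.
A \emph{sequent} $S\To hT$ consists of formulas over $A$ and $B$ and a \emph{base} arrow $h:A\to B$.

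A \emph{derivation} starts from an axiom $\delta:X\To{p\delta}Y$, where $\delta:X\to Y$ is an arrow of $\D$, and applies a sequence of left and right rules:
\[
\frac{\alpha:S\To gT}{\bar f.\alpha:f^-S\To{fg}T}\qquad
\frac{\alpha:S\To{fg}T}{f\ld g\alpha:f^+S\To gT}\qquad
\frac{\alpha:S\To gT}{\alpha.k:S\To{gk}k^+T}\qquad
\frac{\alpha:S\To{gk}T}{\alpha\rd gk:S\To gk^-T}.
\]
The first and third rules are \emph{multiplications}, and the others are \emph{divisions}.
The subscript of a division is the base of its conclusion.
It is part of the derivation, but we omit it when the context determines it.

A \emph{permutation} exchanges two consecutive rules, anywhere in a derivation, by one of
\begin{align}
(\bar f.\alpha).k&\sim\bar f.(\alpha.k),\label{p1}\\
(f\ld g\alpha).k&\sim f\ld{gk}(\alpha.k),\label{p2}\\
(\bar f.\alpha)\rd{fg}k&\sim\bar f.(\alpha\rd gk),\label{p3}\\
(f\ld{gk}\alpha)\rd gk&\sim f\ld g(\alpha\rd{fg}k).\label{p4}
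\end{align}
Let $H_h(S,T)$ be the set of derivations of $S\To hT$ modulo the equivalence relation generated by permutations, and put
\[
H(S,T)=\coprod_hH_h(S,T).
\]
The four rules act on these classes.
Passing to $p^{\mathrm{op}}$ exchanges left with right, push with pull, and $\PP$ with $\NN$.
This is the duality that we use below.

\subsection{Inversion}\label{sec:inversion}

A \emph{string} $w$ is a possibly empty sequence of instances of left rules, and $w[\alpha]$ is the result of applying it to $\alpha$.
Left rules ignore the right-hand formula, and they remain valid when every base is postcomposed with a fixed arrow $k$.
We write $wk$ for the string so obtained.
Iterating \eqref{p1}--\eqref{p4} gives
\begin{equation}\label{eq:strings}
w[\alpha].k\sim(wk)[\alpha.k],\qquad (wk)[\alpha]\rd{}k\sim w[\alpha\rd{}k].
\end{equation}

A derivation whose right-hand formula is $k^+T$, $k^-T$, or atomic is uniquely of the form $w[\alpha.k]$, $w[\alpha\rd{}k]$, or $w[\epsilon]$ with $\epsilon$ an axiom, respectively.
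Every permutation involves one left and one right rule.
So in the first two cases a permutation either takes place inside $\alpha$, or moves the displayed right rule past an adjacent left rule.
In the third case there are no permutations.

\begin{lem}[Inversion]\label{lem:inv}
The divisions are bijections
\[
-\rd gk:H_{gk}(S,T)\to H_g(S,k^-T),\qquad f\ld g-:H_{fg}(S,T)\to H_g(f^+S,T).
\]
\end{lem}
\begin{proof}
Define $c_k(w[\alpha\rd{}k])=(wk)[\alpha]$.
A permutation inside $\alpha$ is sent to a permutation.
Two derivations that differ by moving the displayed rule, using \eqref{p3} or \eqref{p4}, have the same image.
So $c_k$ is defined on classes.
Clearly $c_k(\alpha\rd gk)=\alpha$, and $c_k(\xi)\rd gk\sim\xi$ by \eqref{eq:strings}.
The second bijection is dual.
\end{proof}

From now on, equations between terms are equations between classes.

\section{The free bifibration}\label{sec:free}

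\subsection{Interpretation in a model}

A \emph{model} is a $(\PP,\NN)$-fibration $q:\E\to\C$ with a functor $\theta:\D\to\E$ over $\C$.
For $a:S\to T$ in $\E$ over $fg$, let $f\ld ga$ be the unique arrow over $g$ with $f_S\,(f\ld ga)=a$.
For $a$ over $gk$, let $a\rd gk$ be the unique arrow over $g$ with $(a\rd gk)\,\bar k_T=a$.
Uniqueness gives
\begin{equation}\label{eq:div}
(f\ld{}a)\,b=f\ld{}(ab),\qquad b\,(a\rd{}k)=(ba)\rd{}k.
\end{equation}
Formulas are interpreted by $\theta$ and the chosen pushforwards and pullbacks.
Derivations are interpreted by $\sem\delta=\theta\delta$ and
\[
\sem{\bar f.\alpha}=\bar f_{\sem S}\,\sem\alpha,\qquad
\sem{f\ld g\alpha}=f\ld g\sem\alpha,\qquad
\sem{\alpha.k}=\sem\alpha\,k_{\sem T},\qquad
\sem{\alpha\rd gk}=\sem\alpha\rd gk.
\]
The interpretation respects \eqref{p1} by associativity, and \eqref{p2} and \eqref{p3} by \eqref{eq:div}.
It respects \eqref{p4} because \eqref{eq:div} gives $f_S\,((f\ld{}a)\rd{}k)=a\rd{}k$.
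Hence it is defined on classes.

Let $\id_X$ be the axiom given by the identity of $X$, and put
\[
\id_{f^+S}=f\ld\id(\id_S.f),\qquad \id_{k^-T}=(\bar k.\id_T)\rd\id k.
\]
It is immediate from these clauses that $\sem{\id_S}$ is an identity arrow in every model.

\subsection{The model of operators}

\begin{defi}
Let $S,T$ be formulas over $A,B$, and let $k:A\to B$.
An \textbf{operator} $\phi:S\to T$ over $k$ is a family of functions $\phi:H_h(U,S)\to H_{hk}(U,T)$, indexed by all sequents $U\To hS$, such that
\[
\phi(w[\xi])=(wk)[\phi(\xi)]
\]
for every string $w$ applicable to $\xi$.
Under composition of functions, formulas and operators form a category $\Op$ over $\C$.
\end{defi}

\begin{lem}\label{lem:op}
$\Op$ is a model in which every formula is interpreted as itself.
\end{lem}
\begin{proof}
Send $\delta:X\to Y$ to the operator $w[\epsilon]\mapsto(w\,p(\delta))[\epsilon\delta]$.
This defines a functor $\D\to\Op$ over $\C$.

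\emph{Pullbacks.}
The map $c_k$ from the proof of Lemma~\ref{lem:inv} is, by its formula, an operator $k^-T\to T$ over $k$.
Let $\phi:S\to T$ be an operator over $gk$.
By that lemma, the only possible factorization of $\phi$ through $c_k$ over $g$ is $\xi\mapsto\phi(\xi)\rd{hg}k$, for $\xi$ over $h$.
This is an operator by \eqref{eq:strings}.

\emph{Pushforwards.}
By \eqref{eq:strings}, $\xi\mapsto\xi.k$ is an operator $S\to k^+S$ over $k$.
Let $\phi:S\to T$ be an operator over $kg$.
An operator $\psi$ over $g$ with $\psi(\xi.k)=\phi(\xi)$ must be given by
\[
\psi(w[\xi.k])=(wg)[\phi(\xi)].
\]
This formula respects permutations inside $\xi$.
Any other permutation relates $w[v[\xi].k]$ to $w[(vk)[\xi.k]]$ for a single left rule $v$.
These are sent to $(wg)[\phi(v[\xi])]$ and $(wg)[(vkg)[\phi(\xi)]]$, which agree because $\phi$ is an operator.
So $\psi$ is well defined, and it is an operator by its formula.
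\end{proof}

\subsection{Cut}

Write $\widehat\beta$ for the interpretation of $\beta\in H_k(S,T)$ in $\Op$.
For $\alpha\in H_h(U,S)$, define the \textbf{cut}
\[
\alpha\cdot\beta=\widehat\beta(\alpha)\in H_{hk}(U,T).
\]
This is an operation on classes by construction.
The definition of an operator and the proof of Lemma~\ref{lem:op} give the following equations, where in the first line $\beta$ lies over $k$:
\begin{gather}
w[\alpha]\cdot\beta=(wk)[\alpha\cdot\beta],\label{c1}\\
\alpha\cdot(\beta.k)=(\alpha\cdot\beta).k,\qquad
\alpha\cdot(\beta\rd{}k)=(\alpha\cdot\beta)\rd{}k,\label{c2}\\
\epsilon\cdot\delta=\epsilon\delta,\qquad
(\alpha.f)\cdot(f\ld{}\beta)=\alpha\cdot\beta,\qquad
(\alpha\rd{}f)\cdot(\bar f.\beta)=\alpha\cdot\beta.\label{c3}
\end{gather}
These are the clauses that define cut in \cite[\S1.6]{CSZ}, so the two operations coincide.

\begin{lem}\label{lem:functor}
In every model, $\sem{\alpha\cdot\beta}=\sem\alpha\,\sem\beta$.
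\end{lem}
\begin{proof}
We use induction on a derivation $\beta$.
If $\beta$ ends in a right rule, apply \eqref{c2}, the induction hypothesis, and associativity or \eqref{eq:div}.
Otherwise, note that the set of $\alpha$ satisfying the equation is closed under left rules, by \eqref{c1} and associativity or \eqref{eq:div}.
So we may assume that $\alpha$ does not end in a left rule.
The pair $(\alpha,\beta)$ then has one of the three shapes in \eqref{c3}.
The first is settled by functoriality of $\theta$.
The other two are settled by the induction hypothesis and the defining equations of the divisions in $\E$.
\end{proof}

\begin{lem}\label{lem:unit}
$\id_S\cdot\beta=\beta$ for all $\beta\in H(S,T)$.
\end{lem}
\begin{proof}
We use induction on a derivation $\beta$.
Axioms and right rules are immediate from \eqref{c3} and \eqref{c2}.
For left rules, \eqref{c1} and \eqref{c3} give
\begin{align*}
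\id_{f^+S}\cdot(f\ld g\beta)&=f\ld g\bigl((\id_S.f)\cdot(f\ld g\beta)\bigr)=f\ld g(\id_S\cdot\beta),\\
\id_{f^-S}\cdot(\bar f.\beta)&=(\bar f.\id_S)\cdot\beta=\bar f.(\id_S\cdot\beta).\qedhere
\end{align*}
\end{proof}

\begin{thm}[Freeness]\label{thm:free}
Formulas, the sets $H(S,T)$, and cut form a category $\Bif(p)$ over $\C$.
With the axioms and the liftings $f_S=\id_S.f$ and $\bar k_T=\bar k.\id_T$, it is the free $(\PP,\NN)$-fibration on $p$.
That is, it is a model, and for every model $(\E,\theta)$ the interpretation $\sem-$ is the unique morphism $\Bif(p)\to\E$ extending $\theta$.
\end{thm}
\begin{proof}
Lemma~\ref{lem:functor} in the model $\Op$ says that $\widehat{\beta\cdot\gamma}(\alpha)=\widehat\gamma(\widehat\beta(\alpha))$, which is associativity.
The left unit law is Lemma~\ref{lem:unit}, and the right one holds because $\widehat{\id_T}$ is the identity operator.
The axioms define a functor from $\D$ by \eqref{c3}.

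By \eqref{c3} again, $f_S\cdot(f\ld g\alpha)=\alpha$ and $(\alpha\rd gk)\cdot\bar k_T=\alpha$.
So composition with $f_S$ or $\bar k_T$ is inverse to the corresponding bijection of Lemma~\ref{lem:inv}.
Hence these arrows are cartesian, and the syntactic divisions are the divisions of the model $\Bif(p)$.

The interpretation in $\E$ is a functor over $\C$ by Lemma~\ref{lem:functor}, and by its definition it extends $\theta$ and preserves the liftings.
Conversely, any such functor preserves divisions.
It also preserves multiplications, since $\alpha.k=\alpha\cdot k_T$ and $\bar f.\alpha=\bar f_S\cdot\alpha$ by \eqref{c1} and \eqref{c2}.
It therefore satisfies the clauses defining $\sem-$.
\end{proof}

\subsection{Related work}

Letting generators act on candidate normal forms in order to avoid a direct proof of associativity is van der Waerden's device for free products of groups~\cite{vdW}.
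Recovering a term by applying its interpretation to an identity, as in Lemma~\ref{lem:unit}, is the method of normalization by the Yoneda embedding~\cite{CDS}.
What is specific to the present setting is that commuting with left rules is enough to make operators a model.
Abell\'an~\cite{Abe} has recently constructed free bifibrations of $(\infty,2)$-categories by alternately adjoining lifts and localizing.
That construction describes mapping categories as localizations, and does not go through the sequent calculus.

\section{Focused normal forms}\label{sec:normal}

This section uses only Section~\ref{sec:calculus}.

\subsection{Softness and cancellation}

We use one fact about sets.
If $Z\to A$ is an inclusion, the pushout of $A\leftarrow Z\to B$ is $(A\setminus Z)\sqcup B$.
In particular, a pushout of an injection is injective.
If $Z\to B$ is injective too, the pushout is a union of copies of $A$ and $B$ that meet exactly in $Z$.

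\begin{lem}[Softness]\label{lem:soft}
The following square is a pushout of sets:
\[
\begin{tikzcd}[column sep=large]
H(S,T)\ar[r,"{-.k}"]\ar[d,"{\bar f.-}"']&H(S,k^+T)\ar[d,"{\bar f.-}"]\\
H(f^-S,T)\ar[r,"{-.k}"']&H(f^-S,k^+T).
\end{tikzcd}
\]
If $X$ is atomic, then $-.k:H(X,T)\to H(X,k^+T)$ is a bijection, and dually.
\end{lem}
\begin{proof}
A derivation of $f^-S\To{}k^+T$ ends in exactly one of the two multiplications.
So the set of these derivations, over all bases, is the disjoint union of those of $S\To{}k^+T$ and those of $f^-S\To{}T$.
A permutation that avoids the last rule is a permutation within one summand.
A permutation that involves the last rule identifies $\bar f.(\alpha.k)$ with $(\bar f.\alpha).k$.
The quotient is thus the usual construction of the pushout.
A derivation of $X\To{}k^+T$ has only right rules, so it ends in $-.k$ and admits no permutations.
\end{proof}

\begin{defi}[{\cite{Joh}, \cite[\S4]{CSZ}}]
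For a set $\W$ of arrows, $\C$ is \textbf{$\W$-factorization preordered} if $fe=fe'$ and $ek=e'k$ imply $e=e'$ whenever $f,k\in\W$.
The \textbf{$\mathsf{FP}$ condition} is that this holds for $\W=\PP$ and for $\W=\NN$.
For bifibrations, it says that $\C$ is factorization preordered.
\end{defi}

\begin{prop}[Cancellation]\label{prop:cancel}
Under the $\mathsf{FP}$ condition, the multiplications
\[
-.k:H(S,T)\to H(S,k^+T),\qquad \bar f.-:H(S,T)\to H(f^-S,T)
\]
are injective for all $S$ and $T$.
\end{prop}
\begin{proof}
By duality it suffices to treat $-.k$, and we use induction on $S$.
If $S$ is atomic, the map is a bijection.
If $S=f^-S'$, it is a pushout of the corresponding map for $S'$ by Lemma~\ref{lem:soft}, and so is injective.

Let $S=f^+S'$.
By inversion, two elements of $H(S,T)$ can be written as $f\ld e\beta$ and $f\ld{e'}\beta'$.
If they have the same image, then \eqref{p2} gives
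\[
f\ld{ek}(\beta.k)=f\ld{e'k}(\beta'.k).
\]
Comparing bases, $ek=e'k$.
Inversion then gives $\beta.k=\beta'.k$, so $\beta=\beta'$ by induction.
Comparing bases again, $fe=fe'$.
As $f,k\in\PP$, we conclude that $e=e'$.
\end{proof}

\begin{rem}
In view of Theorem~\ref{thm:free}, the proposition says that the $+$-cartesian liftings of $\Bif(p)$ are monic and the $-$-cartesian liftings are epic.
For $p=\id_\C$ this is equivalent to the $\mathsf{FP}$ condition.
Indeed, suppose $fe=fe'$ and $ek=e'k$ with $f,k\in\PP$, and let $\delta$ be the axiom $fe$.
Then $(f\ld e\delta).k=(f\ld{e'}\delta).k$ by \eqref{p2}, so cancellation forces $e=e'$.
The case of $\NN$ is dual.
\end{rem}

\subsection{Multifocused derivations}

We recall the calculus and rewrite rules of \cite[\S\S3.4--3.6]{CSZ}.
A \emph{block} $\pi=(f_1,\dots,f_n)$ is a sequence of composable arrows, and in a base it stands for their composite.
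Put $\pi^+S=f_n^+\cdots f_1^+S$ and $\pi^-S=f_1^-\cdots f_n^-S$.
Multiplication and division by a block are the iterated rules.
By iteration, \eqref{p1}--\eqref{p4}, inversion, and cancellation hold for blocks.
So does softness, by pasting a grid of pushout squares.

A sequent $N\To hP$ is \emph{neutral} if $N$ is not a push formula and $P$ is not a pull formula.
Whenever $N$, respectively $P$, is not atomic, we write
\[
N=\sigma^-\pi^+N',\qquad P=\tau^+\rho^-P'
\]
with all blocks maximal.
Thus $\sigma$ and $\tau$ are nonempty, while $\pi$ or $\rho$ may be empty, in which case $N'$ or $P'$ is atomic.
A \emph{bipole} is one of the following derived rules, each with a neutral premise:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l}
\text{bipole}&\text{premise}&\text{conclusion}&\text{action on a class }\beta\\\hline
\bL(f)&N'\To{\pi f}P&N\To{\sigma f}P&\bar\sigma.(\pi\ld f\beta)\\
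\bR(f)&N\To{f\rho}P'&N\To{f\tau}P&(\beta\rd f\rho).\tau\\
\bLR(f)&N'\To{\pi f\rho}P'&N\To{\sigma f\tau}P&\bar\sigma.\bigl((\pi\ld f(\beta\rd{\pi f}\rho)).\tau\bigr)
\end{array}
\]
Here $\bL$ requires $N$ to be non-atomic, $\bR$ requires the same of $P$, and $\bLR$ requires both.
A \textbf{multifocused derivation} $d$ of a neutral sequent is a sequence of bipoles applied to an axiom.
We write it as a word that begins with the bipole at the root and ends with the axiom.
Its \textbf{value} $|d|\in H(N,P)$ is computed by the last column of the table.

An arbitrary sequent is uniquely of the form $\pi^+N\To h\rho^-P$ with $N\To{\pi h\rho}P$ neutral, where $\pi$ and $\rho$ may be empty.
Its multifocused derivations are the multifocused derivations $d$ of that neutral sequent, followed by the forced inversion step.
Their value is $\pi\ld h(|d|\rd{\pi h}\rho)$.

All of the following rewrites may be applied anywhere in a word, with the blocks read off from the sequent at that point.
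\emph{Sequentialization} is given by
\[
\bL(e\tau)\,\bR(\pi e)\,d\quad\longleftarrow_\sq\quad\bLR(e)\,d\quad\longrightarrow_\sq\quad\bR(\sigma e)\,\bL(e\rho)\,d,
\]
and it generates an equivalence relation $\sim_\sq$.
\emph{Parallelization}, written $\prl$, is its reverse.
\emph{Gravitation} is given by
\begin{align*}
\bL(e\tau)\,\bLR(g)\,d&\longrightarrow_\gra\bLR(e)\,\bL(g\rho)\,d&&\text{if }\pi e=\sigma'g,\\
\bR(\sigma e)\,\bLR(g)\,d&\longrightarrow_\gra\bLR(e)\,\bR(\pi g)\,d&&\text{if }e\rho=g\tau',
\end{align*}
where $\sigma'$ and $\tau'$ are the outer blocks of $N'$ and $P'$.
A $\gra$ step is a $\sq$ step on $\bLR(g)$ followed by a $\prl$ step.
By \eqref{p1}--\eqref{p4}, a $\sq$ step preserves the value, and hence so do all these rewrites.

Say that a derivation of $N\To{}P$ has \textbf{right arrow} $u$ if it begins with $\bR(u)$, or with $\bLR(g)$ where $u=\sigma g$.
By the table and \eqref{p1}, its value is then $\gamma.\tau$ for some $\gamma$ over $u$.
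Reading off the rules, $\bL(f)\,d$ is a $\prl$ or $\gra$ redex at the root exactly when
\begin{equation}\label{eq:redex}
d\text{ has a right arrow }u,\text{ and }u=\pi e\text{ and }f=e\tau\text{ for some }e.
\end{equation}
The condition for $\bR(f)\,d$ is dual, and no redex begins with $\bLR$.

A derivation is \textbf{normal} if it contains no $\prl$ or $\gra$ redex.
These are the \emph{maximally multifocused} derivations of \cite[\S3.6]{CSZ}.
The locks used there record the preceding bipole, and the side conditions on them are the negations of \eqref{eq:redex} and its dual.

\subsection{Canonicity}

For $N$ and $P$ as above, define two subsets of $H(N,P)$ by
\[
\HL=\bar\sigma.H(\pi^+N',P),\qquad \HR=H(N,\rho^-P').\tau,
\]
with $\HL=\varnothing$ if $N$ is atomic and $\HR=\varnothing$ if $P$ is atomic.
Assume the $\mathsf{FP}$ condition.
If neither formula is atomic, softness and cancellation exhibit $H(N,P)$ as a pushout of two injections, so that
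\begin{equation}\label{eq:union}
H(N,P)=\HL\cup\HR,\qquad \HL\cap\HR=\bar\sigma.\bigl(H(\pi^+N',\rho^-P').\tau\bigr).
\end{equation}
If exactly one is atomic, the first equation still holds by the last part of Lemma~\ref{lem:soft}.

\begin{prop}\label{prop:bij}
Under the $\mathsf{FP}$ condition, $d\mapsto|d|$ is a bijection from the normal derivations of neutral sequents $N\To{}P$, over all bases, to $H(N,P)$.
Moreover, a normal derivation with value in $\HR$ begins with $\bR$ or $\bLR$, and one with value in $\HL$ begins with $\bL$ or $\bLR$.
\end{prop}
\begin{proof}
We use induction on the number of connectives in $N$ and $P$.
If there are none, both sides consist of the axioms.
Otherwise the induction hypothesis, inversion, cancellation, and \eqref{eq:union} show that taking values gives bijections
\[
\{\bL(f)\,d\}\cong\HL,\qquad\{\bR(f)\,d\}\cong\HR,\qquad\{\bLR(f)\,d\}\cong\HL\cap\HR,
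\]
where $f$ is arbitrary and $d$ ranges over the normal derivations of the premise.
We claim that, for normal $d$,
\[
\bL(f)\,d\text{ is a redex at the root}\quad\Longleftrightarrow\quad|\bL(f)\,d|\in\HR.
\]

A redex rewrites to a derivation that has the same value and begins with $\bLR$, so its value lies in $\HR$.
Conversely, suppose that the value lies in $\HR$.
By \eqref{eq:union}, inversion, and \eqref{p2}, there are $e$ and $\gamma\in H_{\pi e}(N',\rho^-P')$ with
\[
\bar\sigma.(\pi\ld f|d|)=\bar\sigma.\bigl((\pi\ld e\gamma).\tau\bigr)=\bar\sigma.\bigl(\pi\ld{e\tau}(\gamma.\tau)\bigr).
\]
Cancellation and inversion give $f=e\tau$ and $|d|=\gamma.\tau$.
By the second part of the induction hypothesis, $d$ has a right arrow $u$.
Hence $|d|=\gamma'.\tau$ for some $\gamma'$ over $u$.
Cancelling $\tau$ gives $\gamma'=\gamma$, so $u=\pi e$.
Thus \eqref{eq:redex} holds, which proves the claim.

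By the claim and its dual, the normal derivations beginning with $\bL$, $\bR$, and $\bLR$ correspond bijectively to
\[
\HL\setminus\HR,\qquad\HR\setminus\HL,\qquad\HL\cap\HR,
\]
respectively.
These three sets partition $H(N,P)$, and both assertions follow.
\end{proof}

\begin{thm}[Canonicity]\label{thm:canon}
Assume the $\mathsf{FP}$ condition, and let $S\To hT$ be any sequent.
\begin{enumerate}
\item Every element of $H_h(S,T)$, that is, every arrow $S\to T$ of $\Bif(p)$ over $h$, is the value of exactly one maximally multifocused derivation.
\item Rewriting by $\prl\cup\gra$ terminates, and every multifocused derivation $d$ has a unique normal form $\NF(d)$.
For multifocused derivations $d,d'$ of the sequent,
\[
d\sim_\sq d'\quad\Longleftrightarrow\quad|d|=|d'|\quad\Longleftrightarrow\quad\NF(d)=\NF(d').
\]
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is Proposition~\ref{prop:bij} together with inversion.

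For (2), consider the word of bipole types of a derivation, read from the root.
Its length is at most the number of connectives in the sequent, so there are finitely many possible words.
A rewrite keeps a prefix of this word and changes the next letter from $\bL$ or $\bR$ to $\bLR$.
It thus decreases the word lexicographically for $\bLR<\bL<\bR$, so rewriting terminates.

Rewriting preserves values, so every normal form of $d$ is the unique normal derivation with value $|d|$.
This proves uniqueness and the second equivalence.
Finally, $d\sim_\sq d'$ implies $|d|=|d'|$, while $\NF(d)=\NF(d')$ implies $d\sim_\sq d'$ because all rewrites lie in $\sim_\sq$.
\end{proof}

\subsection{Related work}

Lemma~\ref{lem:soft} is the bifibrational form of Whitman's condition for free lattices~\cite{Whi}.
Its categorical version, under the name softness, is due to Joyal~\cite{Joy}, and Cockett and Seely~\cite{CS} established it for a sequent calculus of sums and products.
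The closest precedent for our method is the work of Cockett and Santocanale~\cite{CSa}.
They solve the word problem for free categories with sums and products by analysing such pushouts and determining when coproduct injections are monic.

Dawson, Par\'e, and Pronk~\cite{DPPb} first recognized the relevance of factorization preorders to this subject, proving that they make equality of 2-cells decidable after freely adjoining adjoints.
Maximal multifocusing is due to Chaudhuri, Miller, and Saurin~\cite{CMS}.
The normal forms and rewrite rules above, and the statements of Theorems~\ref{thm:free} and~\ref{thm:canon}, are those of~\cite{CSZ}.

\section{Conclusion and future directions}

The $\mathsf{FP}$ condition enters the argument at a single point, the last line of the proof of Proposition~\ref{prop:cancel}.
Once multiplications are injective, the three kinds of bipole name the three regions of a union of two sets.
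The side conditions of maximal multifocusing test for membership in the overlap, and confluence follows from the resulting bijection.

Softness holds over any base.
The proof of Theorem~\ref{thm:canon} therefore applies to every functor $p$ for which the conclusion of Proposition~\ref{prop:cancel} holds, and it would be interesting to characterize these functors.
We have relied throughout on sequents being unary, and we do not know how much of the argument extends to bifibrations of multicategories.

\end{document}
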